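\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\LO}{\underline{\mathrm{OBJ}}}
\newcommand{\UO}{\overline{\mathrm{OBJ}}}

\title{A Proof by Mixing for the\\ Generalized Principal-Agent Problem with a Learning Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
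\maketitle

\begin{abstract}
A principal who repeatedly faces a learning agent can earn nearly the Stackelberg value $U^*$ of the one-shot game. Lin and Chen quantified this for generalized principal-agent problems in which the agent has no private information:
(1) against average regret $\delta$, a fixed strategy earns at least $U^*-O(\sqrt\delta)$;
(2) against average swap regret $\delta$, no strategy earns more than $U^*+O(\delta)$.
We give a short proof of their theorem. For each action we build a two-point distribution that recommends it with slack. Mixing these distributions into an optimal strategy proves (1), and mixing them into the observed play proves (2). We recover the original constants for unconstrained problems and improve them for constrained problems, including Bayesian persuasion.
\end{abstract}

\section{Introduction}
In Stackelberg games, contract design, and Bayesian persuasion, the usual benchmark is the value $U^*$ that a principal obtains by committing to a strategy against a best-responding agent. An agent who learns from experience only approximates such behavior. His errors may hurt the principal, and she may also try to profit from them.

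\citet{deng} showed that in bimatrix games neither effect matters in the long run if the agent has no swap regret. \citet{linchen} extended this to all generalized principal-agent problems without agent-side private information, and found the exact rates. Their proof moves each of the principal's decisions, measures how far this violates her feasibility constraint, and restores feasibility with a further signal. This is done once for the upper bound and once for the lower bound. A third argument then passes from deterministic to randomized responses.

Two questions arise: (1) Can one construction serve both bounds? (2) Can the proof avoid leaving the feasible set, so that nothing has to be restored?

\paragraph*{Our contributions.}
We answer both questions positively. Let $B$ bound the principal's utility and let $G$ be the agent's inducibility gap. Let $\kappa\ge1$ be the condition number of the constraint, defined in Section~\ref{sec:abr}. It is $1$ when there is no constraint. Put $g=G/\kappa$.

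\medskip
\noindent\textbf{Result 1} (from Theorems~\ref{thm:red-lower} and \ref{thm:general}).
\emph{If the agent's average regret is at most $\delta\in(0,g)$, then one fixed strategy, depending only on the game and $\delta$, earns at least $U^*-4B\sqrt{\delta/g}$.}

\medskip
\noindent\textbf{Result 2} (from Theorems~\ref{thm:red-upper} and \ref{thm:general}).
\emph{If the agent's average swap regret is at most $\delta$, then the principal earns at most $U^*+2B\delta/g$, even if she is adaptive and knows his algorithm.}

\medskip
Together with a refinement for unconstrained problems (Theorem~\ref{thm:free}), these results give the main theorem of \citet{linchen} (their Results 1 and 3) with the same or better constants. The only outside theorems we use for it are the minimax theorem and the existence of a stationary distribution for a finite Markov chain. We also give short proofs of their accompanying examples (their Results 2, 4, and 5).

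\medskip
\noindent\textbf{Result 3} (Example~\ref{ex:tight} and Theorem~\ref{thm:mean}).
\emph{The orders $\sqrt\delta$ and $\delta$ cannot be improved. Against a mean-based learner, the principal can sometimes exceed $U^*$ by a constant.}

\paragraph*{Some intuitions.}
We work with joint distributions of the principal's decision and the agent's action, which we call \emph{plans}. Utilities and obedience constraints are linear in the plan, and a mixture of feasible plans is feasible. For each action $i$ there is an obedient plan $Q_i$ with slack $g$ in every constraint belonging to $i$.

Suppose the observed play has swap regret $r_i$ on action $i$. Adding $Q_i$ with weight $r_i/g$ cancels that regret. The result is obedient, so it is worth at most $U^*$, and the total added weight is at most $\delta/g$. This is the upper bound.

For the lower bound, give the $Q_i$ total weight $\theta$ in an otherwise optimal plan. With the right proportions, each act of disobedience costs the agent at least $\theta g$, so he disobeys with probability at most $\delta/(\theta g)$. The principal loses $O(\theta+\delta/(\theta g))$, and balancing the two terms gives the square root.

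\paragraph*{Structure of the paper.}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:reduction} reduces learning to a one-shot problem, and Section~\ref{sec:abr} proves the bounds for that problem. Sections~\ref{sec:apps} and \ref{sec:discussion} contain applications and discussion. The appendices concern only Result 3.

\subsection{Related Works}
The theorem, the learning model, and the reduction to approximate best response are due to \citet{linchen}, building on the framework of \citet{myerson} and \citet{gan-general}. Claim~\ref{claim:constants} also uses their arguments, which we reprove. We know of no proof other than theirs at this level of generality.

The closest technique is the \emph{robustification} of \citet{chenlin}, who mix a persuasion scheme with full revelation to obtain both an upper and a lower bound. They require every action to be uniquely optimal in some state, and they impose approximate optimality signal by signal. Related robustifications handle unknown priors \citep{zu,lilin}. More generally, repairing violated constraints by mixing with a strictly feasible point is a classical source of error bounds \citep{robinson}. What we add is a separate two-point plan for each action, which needs only the absence of dominated actions, and the two choices of weights. One choice is a stationary distribution, a device familiar from \citet{hart} and \citet{blum}.

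For bimatrix games, \citet{deng} prove the lower bound by moving toward a decision that strictly induces the desired action. \citet{gan-robust} quantify this through the inducibility gap. The revised arXiv version of \citet{deng} proves a linear upper bound by applying a polyhedral error bound to the empirical joint distribution, with an unspecified constant depending on the game. See \citet{hartline} for a survey, \citet{guruganesh} for contracts, and \citet{braverman} and \citet{mansour} for privately informed agents.

\section{Generalized Principal-Agent Problem with a Learning Agent}
\label{sec:model}

\subsection{Generalized Principal-Agent Problem}
The principal chooses decisions in a compact convex set $\X\subseteq\mathbb R^d$. The agent chooses actions in a finite set $A$ with $|A|\ge2$. Their utilities $u(x,a)$ and $v(x,a)$ are affine in $x$. The finite signal set $S$ has $|S|\ge|A|$, and we regard $A$ as a subset of $S$.

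A principal strategy $\pi=\{(\pi_s,x_s)\}_{s\in S}$ sends signal $s$ with probability $\pi_s$ and then takes decision $x_s$. It must satisfy $\sum_s\pi_sx_s\in\C$ for a given nonempty convex set $\C\subseteq\X$. The problem is \emph{unconstrained} if $\C=\X$. An agent strategy is a map $\rho:S\to\Delta(A)$. With $s\sim\pi$ and $a\sim\rho(s)$, the principal's utility and the agent's loss are
\[
U(\pi,\rho)=\E[u(x_s,a)],\qquad
\ell(\pi,\rho)=\E\Big[\max_{j\in A}v(x_s,j)-v(x_s,a)\Big].
\]
The Stackelberg value is $U^*=\max\{U(\pi,\rho):\ell(\pi,\rho)=0\}$. Like \citet{linchen}, we take this maximum to be attained, as it is whenever $\C$ is closed.

\subsection{Learning Agent}
In round $t=1,\dots,T$, the agent selects $\rho^t$ from his past observations. The principal then selects $\pi^t$, possibly using the history and $\rho^t$. A signal $s^t\sim\pi^t$ is drawn, the decision is $x^t=x^t_{s^t}$, and the action is $a^t\sim\rho^t(s^t)$. The principal's \emph{average utility} is $\frac1T\E\sum_tu(x^t,a^t)$. The form of the agent's feedback plays no role.

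\begin{definition}
The agent has \emph{average (contextual) swap regret} at most $\delta$ if
\[
\frac1T\,\E\sum_{t=1}^T\big[v(x^t,\phi(s^t,a^t))-v(x^t,a^t)\big]\le\delta
\]
for all $\phi:S\times A\to A$. He has \emph{average (contextual) regret} at most $\delta$ if this holds for all $\phi$ that depend only on the signal.
\end{definition}
In the notation of \citet{linchen}, $\delta$ is $\mathrm{CSReg}(T)/T$ or $\mathrm{CReg}(T)/T$, respectively.

\section{Reduction from Learning to Approximate Best Response}
\label{sec:reduction}

\subsection{Approximate Best Response and Plans}
Let $\cR_\delta(\pi)=\{\rho:\ell(\pi,\rho)\le\delta\}$. Let $\cD_\delta(\pi)\subseteq\cR_\delta(\pi)$ consist of the deterministic $\rho$ with $v(x_s,\rho(s))\ge\max_jv(x_s,j)-\delta$ for every $s$. For $Y\in\{\cR,\cD\}$, the maxmin and maxmax objectives are
\[
\LO^Y(\delta)=\sup_\pi\min_{\rho\in Y_\delta(\pi)}U(\pi,\rho),\qquad
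\UO^Y(\delta)=\sup_\pi\max_{\rho\in Y_\delta(\pi)}U(\pi,\rho).
\]

\begin{definition}
A \emph{plan} is a distribution $P$ of a pair $(x,a)\in\X\times A$ with $\E_P[x]\in\C$. Write $P(i)$ for the probability that $a=i$, and put
\[
U(P)=\E_P[u(x,a)],\qquad
M_{ij}(P)=\E_P\big[\mathbf 1\{a=i\}\,(v(x,i)-v(x,j))\big].
\]
The plan is \emph{obedient} if $M_{ij}(P)\ge0$ for all $i,j$. Its regret on action $i$ is $r_i(P)=\max_j(-M_{ij}(P))\ge0$, and its total regret is
\[
r(P)=\sum_i r_i(P)=\max_{\phi:A\to A}\E_P[v(x,\phi(a))-v(x,a)].
\]
\end{definition}
Plans form a convex set, on which $U$ and every $M_{ij}$ are linear. A plan $P$ yields a feasible strategy $\pi^P$ that sends signal $i\in A$ with probability $P(i)$ and takes decision $x_i=\E_P[x\mid a=i]$. Signals of probability zero are ignored throughout. Since the utilities are affine,
\begin{equation}\label{eq:direct}
U(P)=\sum_iP(i)\,u(x_i,i),\qquad M_{ij}(P)=P(i)\,\big(v(x_i,i)-v(x_i,j)\big).
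\end{equation}

\begin{lemma}[Revelation principle]\label{lem:revelation}
$\UO^\cR(\delta)=\sup\{U(P):r(P)\le\delta\}$. Every obedient plan has $U(P)\le U^*$, and some obedient plan $P^*$ has $U(P^*)=U^*$.
\end{lemma}
\begin{proof}
By \eqref{eq:direct}, an agent who obeys $\pi^P$ has loss $r(P)$ and gives the principal $U(P)$. Conversely, for any $(\pi,\rho)$, the law $P$ of $(x_s,a)$ is a plan with $U(P)=U(\pi,\rho)$ and $r(P)\le\ell(\pi,\rho)$. The second assertion is the case $\delta=0$.
\end{proof}

Both reductions look at a single round $\tau$, drawn uniformly from $\{1,\dots,T\}$ independently of the play.

\subsection{Agent's No-Regret Learning: Lower Bound on Principal's Utility}
\begin{theorem}\label{thm:red-lower}
If the principal uses $\pi$ in every round and the agent has average regret at most $\delta$, then her average utility is $U(\pi,\rho)$ for some $\rho\in\cR_\delta(\pi)$.
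\end{theorem}
\begin{proof}
Let $\rho(s)$ be the law of $a^\tau$ given $s^\tau=s$. Since $s^\tau\sim\pi$ and $x^\tau=x_{s^\tau}$, the average utility is $U(\pi,\rho)$. The regret bound, applied to a best response $\phi(s)$ to each $x_s$, says that $\ell(\pi,\rho)\le\delta$.
\end{proof}

\subsection{Agent's No-Swap-Regret Learning: Upper Bound on Principal's Utility}
\begin{theorem}\label{thm:red-upper}
If the agent has average swap regret at most $\delta$, then however the principal plays, her average utility is at most $\UO^\cR(\delta)$.
\end{theorem}
\begin{proof}
Let $P$ be the law of $(x^\tau,a^\tau)$. It is a plan, because $\E[x^\tau]=\E[\sum_s\pi_s^\tau x_s^\tau]$ is the mean of a random point of the convex set $\C$. The average utility is $U(P)$. The swap regret bound for maps $\phi$ that ignore the signal says that $r(P)\le\delta$. Apply Lemma~\ref{lem:revelation}.
\end{proof}

\subsection{Agent's Mean-Based Learning: Exploitable by the Principal}
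Let $\sigma_s^t(i)=\sum_{k<t:\,s^k=s}v(x^k,i)$. Following \citet{braverman}, the agent is \emph{$\gamma$-mean-based} if, given the history and $s^t=s$, he plays $i$ with probability less than $\gamma$ whenever $\sigma_s^t(i)<\max_j\sigma_s^t(j)-\gamma T$. Here $\gamma=\gamma(T)\to0$. Many no-regret algorithms have this property, so the next theorem shows that the upper bound needs swap regret. It is proved in Appendix~\ref{app:mean} and is not used elsewhere.

\begin{theorem}\label{thm:mean}
There is a persuasion instance with $U^*=0$ and $\UO^\cR(\gamma)\le12\gamma$ in which the principal earns at least $\frac16-o(1)$ against every $\gamma$-mean-based agent.
\end{theorem}

\section{Generalized Principal-Agent Problems with Approximate Best Response}
\label{sec:abr}

\paragraph*{Assumptions and notations.}
The assumptions are those of \citet{linchen}. Fix a norm, let $D$ be the diameter of $\X$, and let $\partial\X$ be its boundary within its affine hull.

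\begin{assumption}\label{as:dom}
No action is weakly dominated: for each $i\in A$ and $\alpha\in\Delta(A\setminus\{i\})$, some $x\in\X$ has $v(x,i)>\E_{j\sim\alpha}[v(x,j)]$.
\end{assumption}
\begin{assumption}\label{as:int}
Either $\C=\X$, or $h:=\mathrm{dist}(\C,\partial\X)>0$.
\end{assumption}
\begin{assumption}\label{as:bdd}
$|u|\le B$, and each $u(\cdot,i)$ is $L$-Lipschitz.
\end{assumption}

\begin{claim}\label{claim:constants}
There are constants $G>0$ and $\kappa\ge1$ such that:
\begin{itemize}
\item[(a)] for each $i\in A$, some $y_i\in\X$ has $v(y_i,i)-v(y_i,j)\ge G$ for all $j\ne i$;
\item[(b)] for each $y\in\X$, some $z\in\X$ and $\lambda\in[1/\kappa,1]$ have $\lambda y+(1-\lambda)z\in\C$.
\end{itemize}
One can take $\kappa=1$ if $\C=\X$, and $\kappa=D/h$ otherwise.
\end{claim}
\begin{proof}
(a) The function $v(x,i)-\E_{j\sim\alpha}[v(x,j)]$ is affine in each of $x\in\X$ and $\alpha\in\Delta(A\setminus\{i\})$, and both sets are compact and convex. By the minimax theorem its $\max_x\min_\alpha$ equals its $\min_\alpha\max_x$, which is positive by Assumption~\ref{as:dom}. Let $G$ be the least of these values over $i$.

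(b) If $y\in\C$, take $\lambda=1$. Otherwise, extend the segment from $y$ through some $c\in\C$ until it leaves $\X$ at $z$. Then $c=\lambda y+(1-\lambda)z$ with $\lambda=\|c-z\|/\|y-z\|\ge h/D$.
\end{proof}

\paragraph*{Main results.}
Fix any $G$ and $\kappa$ satisfying (a) and (b), and put $g=G/\kappa$.

\begin{theorem}[With or without constraint]\label{thm:general}
The following bounds hold.
\begin{itemize}
\item $\UO^\cD(\delta)\le\UO^\cR(\delta)\le U^*+2B\delta/g$ for all $\delta\ge0$.
\item $\LO^\cD(\delta)\ge U^*-2B\delta/g$ for $0\le\delta<g$.
\item $\LO^\cR(\delta)\ge U^*-4B\sqrt{\delta/g}$ for $0\le\delta<g$.
\end{itemize}
\end{theorem}

\begin{theorem}[Without constraint]\label{thm:free}
If $\C=\X$, the following bounds also hold.
\begin{itemize}
\item $\UO^\cD(\delta)\le\UO^\cR(\delta)\le U^*+LD\delta/G$ for all $\delta\ge0$.
\item $\LO^\cD(\delta)\ge U^*-LD\delta/G$ for $0\le\delta<G$.
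\item $\LO^\cR(\delta)\ge U^*-2\sqrt{2BLD\delta/G}$ for $0\le\delta<LDG/(2B)$.
\end{itemize}
\end{theorem}

For $\delta>0$, the proofs exhibit a single strategy that guarantees the stated bound on $\LO^\cR(\delta)$. So Theorems~\ref{thm:red-lower} and \ref{thm:red-upper} turn the bounds into Results 1 and 2 and their unconstrained refinements.

Theorem~\ref{thm:free} has exactly the unconstrained constants of \citet{linchen}. Their constrained theorem has error terms $K\delta/G$ and $2\sqrt{2BK\delta/G}$, where $K=LD+2BD/h$, in the range $\delta<hG/D$. Taking $\kappa=D/h$ in Theorem~\ref{thm:general} gives the same range with the smaller constant $K=2BD/h$.

\paragraph*{The construction: one plan for each action.}
\begin{lemma}\label{lem:Q}
For each $i\in A$ there is an obedient plan $Q_i$ with $M_{ij}(Q_i)\ge g$ for all $j\ne i$.
\end{lemma}
\begin{proof}
Take $z$ and $\lambda$ from Claim~\ref{claim:constants}(b) for $y=y_i$, and let $b$ be a best response to $z$. Let $Q_i$ put mass $\lambda$ on $(y_i,i)$ and mass $1-\lambda$ on $(z,b)$. Both actions are best responses, so both atoms contribute nonnegatively to every entry of $M$. The first contributes at least $\lambda G\ge g$ to $M_{ij}$ for $j\ne i$.
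\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Upper bound.} Let $P$ be a plan with $r(P)\le\delta$. Put $w_i=r_i(P)/g$ and $w=\sum_iw_i\le\delta/g$. The plan
\[
P'=\frac{P+\sum_iw_iQ_i}{1+w}
\]
is obedient, because $(1+w)M_{ij}(P')\ge-r_i(P)+w_ig=0$ for $j\ne i$. Hence $U(P')\le U^*$, which rearranges to
\[
U(P)\le U^*+\sum_iw_i\big(U^*-U(Q_i)\big)\le U^*+2B\delta/g.
\]
Lemma~\ref{lem:revelation} now bounds $\UO^\cR(\delta)$.

\emph{Lower bounds.} Fix $\theta\in(0,1]$ and let $P_i=(1-\theta)P^*+\theta Q_i$. The matrix $(P_i(j))_{i,j\in A}$ is stochastic, so it has a stationary distribution $p$. The plan
\[
P=\sum_ip_iP_i=(1-\theta)P^*+\theta\sum_ip_iQ_i
\]
therefore has $P(i)=p_i$. All its components are obedient, so
\[
M_{ij}(P)\ge\theta p_ig=\theta g\,P(i)\quad(j\ne i),\qquad U(P)\ge U^*-2B\theta.
\]
By \eqref{eq:direct}, under $\pi^P$ each recommended action beats every other action by at least $\theta g$. If $\rho$ disobeys with probability $\eps$, it follows that
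\begin{equation}\label{eq:disobey}
\ell(\pi^P,\rho)\ge\theta g\,\eps,\qquad U(\pi^P,\rho)\ge U(P)-2B\eps.
\end{equation}
If $\rho\in\cD_\delta(\pi^P)$ and $\theta>\delta/g$, then $\eps=0$. Letting $\theta\downarrow\delta/g$ bounds $\LO^\cD(\delta)$. If $\rho\in\cR_\delta(\pi^P)$, then $\eps\le\delta/(\theta g)$, so
\[
U(\pi^P,\rho)\ge U^*-2B\Big(\theta+\frac{\delta}{\theta g}\Big).
\]
Take $\theta=\sqrt{\delta/g}$, or let $\theta\downarrow0$ if $\delta=0$.
\end{proof}

Without a constraint, the same two mixtures reduce to the perturbations used by \citet{linchen}, and we only have to estimate their cost using $L$.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Take $\kappa=1$, so that $g=G$ and $Q_i$ is the point mass at $(y_i,i)$.

\emph{Upper bound.} Let $x_i$ and $x_i'$ be the mean decisions given action $i$ under $P$ and $P'$, where $P(i)>0$. Then $\|x_i'-x_i\|\le Dw_i/P(i)$. Since $P'$ is obedient, the point mass at $(x_i',i)$ is an obedient plan, so $u(x_i',i)\le U^*$. Thus $P(i)u(x_i,i)\le P(i)U^*+LDw_i$. Sum over $i$.

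\emph{Lower bounds.} Here $p_i=P^*(i)$ is stationary. So $P$ arises from $P^*$ by replacing $(x,a)$ with $(y_a,a)$ with probability $\theta$, and $U(P)\ge U^*-LD\theta$. Use this in \eqref{eq:disobey}. For $\cD_\delta$, let $\theta\downarrow\delta/G$. For $\cR_\delta$, the shortfall is at most $LD\theta+2B\delta/(\theta G)$. Take $\theta=\sqrt{2B\delta/(LDG)}$, or let $\theta\downarrow0$ if $\delta=0$.
\end{proof}

\paragraph*{The rates are tight.}
The following instance and bounds are from \citet{linchen}. Appendix~\ref{app:tight} replaces their knapsack computation with a single explicit response of the agent.

\begin{example}\label{ex:tight}
Let $\X=[0,1]$, $\C=\{\mu\}$ with $0<\mu<\frac12$, and $A=\{0,1\}$. Let $u(x,a)=a$ and $v(x,a)=a(2x-1)$. Then $U^*=2\mu$, and
\[
\UO^\cR(\delta)\ge U^*+\delta\quad(\delta\le1-2\mu),\qquad
\LO^\cR(\delta)\le U^*-2\sqrt{2\mu\delta}+\delta.
\]
In the repeated game, the first value is earned by a fixed strategy against an agent with average swap regret at most $\delta$. Conversely, suppose $\pi^t$ is a function of the past signals and actions. Then some agent, whose average swap regret against this principal is at most $\delta$, holds her to the second value.
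\end{example}

\section{Applications to Specific Principal-Agent Problems}
\label{sec:apps}
Assume that no action is weakly dominated. Let $\delta_1>0$ bound the average regret and let $\delta_2$ bound the average swap regret.

\subsection{Bayesian Persuasion}
In persuasion \citep{kg}, decisions are posteriors in $\X=\Delta(\Omega)$, and $\C=\{\mu_0\}$ consists of the prior. Let $p_0=\min_\omega\mu_0(\omega)>0$. For every posterior $y$, the vector $z=(\mu_0-p_0y)/(1-p_0)$ is also a posterior. So Claim~\ref{claim:constants}(b) holds with $\kappa=1/p_0$.

\begin{corollary}
If $\delta_1<p_0G$, a fixed signaling scheme earns at least $U^*-4B\sqrt{\delta_1/(p_0G)}$. No adaptive sender earns more than $U^*+2B\delta_2/(p_0G)$.
\end{corollary}
The corresponding corollary of \citet{linchen} has $1+2/p_0$ in place of $1/p_0$.

\subsection{Stackelberg Games and Contract Design}
Both problems are unconstrained. In a Stackelberg game with $\delta_1<G$, Theorem~\ref{thm:general} gives the guarantee $U^*-4B\sqrt{\delta_1/G}$ and the cap $U^*+2B\delta_2/G$.

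For contracts with rewards in $[-R,R]$ and payments in $[0,H]$, the $\ell_\infty$ norm gives $B=R+H$, $L=1$, and $D=H$. Theorem~\ref{thm:free} gives the guarantee $U^*-2\sqrt{2(R+H)H\delta_1/G}$ for $\delta_1<HG/(2(R+H))$, and the cap $U^*+H\delta_2/G$. These bounds agree with those of \citet{linchen}.

\section{Discussion}
\label{sec:discussion}
The proof shows that the hypotheses can be weakened. The upper bound uses only ordinary swap regret, without contexts. Claim~\ref{claim:constants}(b) needs only one point of $\C$ to be far from the boundary, so $\C$ itself may touch it. In fact, Theorem~\ref{thm:general} uses the geometry of the problem only through Lemma~\ref{lem:Q}.

Our robust strategy also uses only $|A|$ signals, whereas the constrained construction of \citet{linchen} adds a signal to $S$. This is not automatic, since the revelation principle can fail for maxmin objectives \citep{yang}. We have not determined whether the dependence on $\kappa$ is optimal.

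\appendix
\section{Missing Proof from Section~\ref{sec:reduction}: Theorem~\ref{thm:mean}}
\label{app:mean}
We adapt the two-phase construction of \citet{deng} and \citet{linchen}.\footnote{The payoffs are changed for two reasons. Our instance does not depend on $\gamma$. Also, the second-phase count in \citet{linchen} gives the sender $0$ for the state-action pair (A,\,M), whose table entry is $-2$. The corresponding entry here is $0$.}
There are two equally likely states, $0$ and $1$, and $x$ is the posterior probability of state $1$. The utilities of the actions $(\mathrm{low},\mathrm{mid},\mathrm{high})$ are
\[
v(x,\cdot)=(1-4x,\;0,\;2x-1),\qquad u(x,\cdot)=(0,\;2x-1,\;0).
\]
Since mid is a best response only for $x\le\frac12$, we have $U^*\le0$, and full revelation earns $0$. The points $y_i=0,\frac13,1$ give $G=\frac13$. With $\kappa=2$ and $B=1$, Theorem~\ref{thm:general} yields $\UO^\cR(\gamma)\le12\gamma$.

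In each round the state $\omega$ is drawn afresh. The principal sends $s=\omega$ in rounds $t\le T/2$ and $s=1-\omega$ afterward. Fix $\xi\in(0,1)\setminus\{\frac12\}$ and let $t=\lceil\xi T\rceil$. By the law of large numbers, in probability,
\[
\frac{\sigma_0^t}{T}\to\Big(\frac\xi2,\,0,\,-\frac\xi2\Big)\quad\text{if }\xi<\tfrac12,
\]
\[
\frac{\sigma_0^t}{T}\to\Big(1-\frac{3\xi}2,\,0,\,\frac{\xi-1}2\Big),\qquad
\frac{\sigma_1^t}{T}\to\Big(\frac\xi2-1,\,0,\,\frac{1-\xi}2\Big)\quad\text{if }\xi>\tfrac12.
\]
The current state is independent of these scores. At the signal sent in state $0$, mid strictly trails another action in the limit, so it is played with probability $o(1)$. At the signal sent in state $1$, mid strictly leads when $\xi>\frac23$, so it is then played with probability $1-o(1)$. The principal's utility in state $1$ is never negative. Her expected utility in round $\lceil\xi T\rceil$ therefore has lower limit at least $\frac12\mathbf 1\{\xi>\frac23\}$. Her average utility is the integral of that expected utility over $\xi$, and Fatou's lemma gives $\frac16-o(1)$. \qed

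\section{Missing Proof from Section~\ref{sec:abr}: Example~\ref{ex:tight}}
\label{app:tight}
An obedient plan has $\E[a(2x-1)]\ge0$, so $\E[a]\le2\E[ax]\le2\mu$. Equality holds for the plan with mass $2\mu$ on $(\frac12,1)$ and the rest on $(0,0)$. Hence $U^*=2\mu$. If the agent instead plays $1$ at $x=0$ with probability $\delta/(1-2\mu)$, his loss is $\delta$ and the principal earns $2\mu+\delta$.

Now fix any $\pi$. Put $q=\Pr[x_s>\frac12]$ and $V=\E[\max(2x_s-1,0)]$, so that
\[
q+V=2\,\E\big[x_s\mathbf 1\{x_s>\tfrac12\}\big]\le2\mu.
\]
If $V\le\delta$, the agent can always play $0$, and the principal earns $0\le(\sqrt{2\mu}-\sqrt\delta)^2$. Otherwise, let him play $1$ with probability $1-\delta/V$ when $x_s>\frac12$, and play $0$ in all other cases. His loss is $\delta$, and by the AM--GM inequality the principal earns
\[
q\Big(1-\frac\delta V\Big)\le(2\mu-V)\Big(1-\frac\delta V\Big)
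=2\mu+\delta-V-\frac{2\mu\delta}V\le\big(\sqrt{2\mu}-\sqrt\delta\big)^2.
\]
The last expression is $U^*-2\sqrt{2\mu\delta}+\delta$.

For the repeated game, note that an agent with $\ell(\pi^t,\rho^t)\le\delta$ in every round has average swap regret at most $\delta$. For the first bound, repeat the pair of strategies from the first paragraph. For the second, the agent computes $\pi^t$ from the history and uses the response just constructed. \qed

\end{document}
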